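# Relaxation time and facilitation cutoff in the unified theory of mode coupling and activated dynamics for an arbitrary distribution of barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the overdamped equations in which Bhattacharyya, Bagchi and Wolynes couple the $F_{12}$ model of mode coupling theory (MCT) to activated hopping. For every distribution of barriers, the $\alpha$ relaxation time is shown to be given by two explicit integrals of the hopping function. The formula holds above, at and below $T_c$, up to factors that are uniform in the distribution and in the distance from $T_c$. The relaxation spectrum is cut off at this same time, which proves the facilitation effect previously seen numerically. The square-root law proposed for the relaxation rate at $T_c$ is shown to fail. Below $T_c$, a broad Gaussian distribution is cut off at an explicit, temperature dependent quantile, and the final decay takes the shape predicted by ideal MCT.

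## I. Introduction

Bhattacharyya, Bagchi and Wolynes (BBW) describe a supercooled liquid by multiplying the MCT correlator by a hopping function and feeding the product back into the memory kernel [1,2]. The hopping function comes from random first order transition theory. In Ref. [2] they applied this scheme to the $F_{12}$ model with distributed barriers.

Their analytical treatment assumes one barrier, no linear coupling and an exponential decay. It gives $K_{MCT}\simeq\sqrt{2K_{hop}K_0}$ at $T_c$, where $K_0$ is the bare liquid rate, and $K_{MCT}\propto K_{hop}$ well below $T_c$. For distributed barriers they found numerically that the relaxation is less stretched than the static distribution suggests, and they called this facilitation.

Later numerical work [3] extracted a dynamic barrier distribution from which the high barriers are missing. It resembles the ansatz of Xia and Wolynes [4], who replace all barriers above the most probable one by a delta function. Asymptotic results exist for special cutoffs of the MCT transition. Extended MCT adds a term linear in time to the $\beta$-scaling equation [5,6], and steady shear adds a quadratic one [7]. Those analyses rest on matched expansions and on the added term being a pure power, which is not the case for a barrier distribution. Other time dependent couplings have been studied numerically [8]. We know of no formula or bound for a general distribution.

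Here we obtain such a formula and prove it, with no assumption on the form of the solution. Section II sets up the equations. Section III states and proves the general result. Section IV determines the shape of the final decay and works out three cases, and Section V discusses the results and their limits.

## II. Theoretical Scheme

Write $\psi=\phi_{MCT}$ and $h=\phi_{hop}$, and measure time in units of $1/K_0$. As in the analytical part of Ref. [2], inertia is neglected. The equations are

$$\phi=h\psi,\qquad h(t)=\int e^{-tK_{hop}(\Delta F)}\,\mathcal P(d\Delta F),\tag{1}$$

$$\dot\psi+\psi+m*\dot\psi=0,\qquad m=\lambda_1\phi+\lambda_2\phi^2,\qquad\psi(0)=1.\tag{2}$$

Here $u*v(t)=\int_0^tu(s)v(t-s)ds$, and $\mathcal P$ is any probability distribution.

Hopping carries the effective couplings along the curve $(\lambda_1h,\lambda_2h^2)$. We take $\lambda_1\ge0$ and $\lambda_1^2<\lambda_2$, so that this curve meets the discontinuous transition line. It does so at $h=h_c$, with exponent parameter $\lambda\in[\frac12,1)$ and plateau $f$, where

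$$\lambda=\frac1{2-\lambda_1/\sqrt{\lambda_2}},\qquad h_c=\frac1{\lambda\sqrt{\lambda_2}},\qquad f=1-\lambda .$$

The cases $h_c>1$, $h_c=1$ and $h_c<1$ correspond to $T>T_c$, $T=T_c$ and $T<T_c$. The usual exponents $0<a<\frac12$ and $0<b\le1$ [9] solve

$$\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\lambda=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)}.\tag{3}$$

With $g=h/h_c$ we have $m=F(g\psi)$, where $F(x)=[(2\lambda-1)x+x^2]/\lambda^2$. Define the running separation parameter

$$\sigma(t)=h(t)/h_c-1,\qquad\sigma_\pm=\max(\pm\sigma,0).$$

It is convex and nonincreasing. We assume $\sigma(\infty)<0$, which is automatic when all barriers are finite.

Fix $\Lambda$ with $h_c\ge1/\Lambda$ and $h(1)\ge1/\Lambda$. These conditions bound the couplings and exclude hopping much faster than the bare liquid. Below, $c$ and $C$ are positive constants that **depend only on $\lambda$ and $\Lambda$**, and $x\asymp y$ means $cy\le x\le Cy$.

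Equation (2) has a unique solution, and it is completely monotone, that is, a mixture of decaying exponentials. We recall the argument of Götze and Sjögren [10]. For a given completely monotone $m$, the Laplace transform is $\hat\psi=[s+1/(1+\hat m)]^{-1}$. Taking reciprocals exchanges Stieltjes functions and complete Bernstein functions [11], so $\psi$ is completely monotone. The same is then true of $F(g\psi)$. The iteration of these two steps converges on bounded intervals, and its limit is unique, by Gronwall's inequality applied to the integrated equation

$$\psi-1+1*\psi=m*(1-\psi).\tag{4}$$

Equation (2) also gives $\psi-m(0)(1-\psi)\le-\dot\psi\le\psi$. Hence $\psi\ge e^{-t}$, and $1-\psi(t)\ge c$ for $t\ge1$.

Put $G=\psi-f$. Then $\lambda^2m=f\lambda+G+G^2+S$, with $S=\sigma\psi[2\lambda-1+(1+g)\psi]$. In Eq. (4) the constant and linear terms cancel, which leaves the exact plateau equation

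$$Q[G]+G^2*G=R,\tag{5}$$

$$Q[u]=u*u-\lambda\int_0^tu^2,\qquad R=\lambda^2(1-\psi)+S*(1-\psi).$$

By Eq. (3), $Q[t^{-a}]=Q[t^b]=0$. We also write $P[u]=Q[u]-u^2*u$.

Let $I(t)=1+\int_0^t\sigma_+$. At all times,

$$-Ct\sigma_-(t)\le R\le CI(t).\tag{6}$$

If $t\ge4$ and $\psi(t)\ge f/2$, then $|S|\asymp|\sigma|$ on $[0,t]$, and $1-\psi(t-s)\ge c$ for $s\le t-1$. In that case

$$cI(t)-Ct\sigma_-(t)\le R\le CI(t)-ct\sigma_-(t/2).\tag{7}$$

## III. The relaxation time above, at and below $T_c$: Analytical results

Define a number $A$ and two times $t_\times$, $\tau_*$ by

$$A=1+\int_0^\infty\sigma_+(s)\,s^{2a-1}ds,\qquad t_\times^{2a}\,\sigma_-(t_\times)=A,\tag{8}$$

$$\tau_*^{-2b}=2b\int_{t_\times}^\infty\sigma_-(s)\,s^{-2b-1}ds.\tag{9}$$

For $t\ge t_\times$ let $Y(t)=2b\,t^{2b}\int_{t_\times}^t\sigma_-(s)s^{-2b-1}ds$.

**Theorem 1.** *For every barrier distribution and all couplings allowed in Section II:*

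*(i) $\psi$ crosses the level $f$ at a time $t_0\asymp t_\times$.*

*(ii) For $t\ge Ct_\times$, both $f-\psi(t)$ and $f-\phi(t)/h_c$ are $\asymp\min\{1,\sqrt{Y(t)}\}$.*

*(iii) For all $t\ge0$,*

$$c\,e^{-Ct/\tau_*}\le\phi(t)\le\psi(t)\le C\,e^{-ct/\tau_*}.$$

*In particular, $\tau_\alpha=\int_0^\infty\phi\,dt\asymp\tau_*$. The longest relaxation time in the spectrum of $\phi$ or of $\psi$ is also $\asymp\tau_*$.*

Part (iii) is the facilitation effect. However far the static distribution extends, no mode is slower than a fixed multiple of the mean relaxation time.

We first note some properties of the definitions. Since $\sigma_-\le1$,

$$1\le t_\times\le\tau_*,\qquad(t/\tau_*)^{2b}-1\le Y(t)\le(t/\tau_*)^{2b}.\tag{10}$$

Also $I(t)\le At^{1-2a}$ for $t\ge1$. For $t\ge4t_\times$, concavity of $-\sigma$ gives $\sigma_-(2t)\le8\sigma_-(t/2)$. Combined with $Y(t)\ge(4^b-1)\sigma_-(t/2)$, this yields

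$$\sigma_-(t)\le CY(t),\qquad Y(2t)\le12\,Y(t)\qquad(t\ge4t_\times).\tag{11}$$

### A. Three properties of the plateau equation

The following lemmas adapt classical devices from the theory of inequalities [12].

**Lemma 1 (comparison).** *Let $u,v$ be bounded. Suppose that $Z(s)=\int_0^s(u-v)$ is nonnegative on $[0,t]$ and that $Z(t)=0$.*

*(a) If $u,v$ are nonincreasing, then $Q[u](t)\le Q[v](t)$.*

*(b) If $u,v$ are nondecreasing with values in $[0,\frac12]$, then $P[u](t)\ge P[v](t)$. The inequality is strict if, on $(0,t)$, $Z>0$ and $u+v$ is not constant.*

*Proof.* Each difference has the form $\int_0^t(u-v)w\,ds=-\int Z\,dw$. In (a), the weight $w(s)=(u+v)(t-s)-\lambda(u+v)(s)$ is nondecreasing. In (b),

$$w(s)=(u-u^2)(t-s)+v(t-s)[1-u(s)-v(s)]-\lambda(u+v)(s),$$

and each of the three terms is nonincreasing. ∎

**Lemma 2 (superposition).** *If $u=[\int u_s^2\,\nu(ds)]^{1/2}$ with $u_s\ge0$ and $\nu\ge0$, then $Q[u]\ge\int Q[u_s]\,\nu(ds)$. The functions $e_s(t)=\min\{1,(s/t)^a\}$ and $v_s(t)=(t/s)^b\,1_{t\ge s}$ satisfy*

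$$Q[e_s]\ge f\min(t,s),\qquad Q[v_s]\ge-2t\,1_{t\ge s}.$$

*Proof.* The first claim is the Cauchy–Schwarz inequality for $u(r)u(t-r)$, integrated over $r$.

For $e_s$ we may take $s=1$ by scaling. For $t\le1$, $Q[e_1]=ft$. For $t\ge1$, the identity $Q[t^{-a}]=0$ gives

$$Q[e_1]=\text{const}-\int_0^1(r^{-a}-1)\,[(t-r)^{-a}+e_1(t-r)]\,dr,$$

which is nondecreasing in $t$.

For $t\ge s$, removing the part $t<s$ from $(t/s)^b$ lowers its self-convolution by at most $2s(t/s)^b\le2t$. It also lowers the integral of its square. Since $Q[t^b]=0$, the last bound follows. ∎

For $p=-a$ (upper sign) and $p=b$ (lower sign), define

$$k_p(z)=\pm\int_1^{1/z}[(r-1)^p-\lambda]\,r^{-2p-2}dr .$$

The integrand changes sign once, and by Eq. (3) its integral over $(1,\infty)$ vanishes. Hence $k_p>0$ on $(0,1)$. Integrating over $(1/z,\infty)$ instead shows that $k_b\le z^{1+b}$ and $k_{-a}\le Cz^{1-2a}$, and that $k_{-a}\ge cz^{1-2a}$ for $z\le\frac12$.

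**Lemma 3 (weighted identity).** *Let $u$ be bounded, with $u=O(t^b)$ if $p=b$, and put $y=u/t^p$. Then $N_p(t)=\int_0^tu^2(s)s^{-2p-1}k_p(s/t)\,ds$ satisfies*

$$\dot N_p=\pm\,t^{-2p-2}\,(Q[u]+\Delta),\qquad\Delta=\tfrac12\int_0^ts^p(t-s)^p[y(s)-y(t-s)]^2ds\ge0 .$$

*Proof.* Differentiation gives $\dot N_p=\pm t^{-2p-2}\int_0^tu^2(s)[((t-s)/s)^p-\lambda]\,ds$. Expanding the square in $\Delta$ shows that this integral equals $Q[u]+\Delta$. ∎

### B. Approach to the plateau

Write $G=G_+-U$ with $G_+,U\ge0$. The function $G_+$ lives on $[0,t_0]$ and $U$ on $[t_0,\infty)$. For the moment $t_0=\infty$ is allowed.

*Upper bound on $G_+$.* Define $\nu$ by $\nu((t,\infty))=\sigma_+(t)+1_{t<1}$, and set

$$u^2=L\int e_s^2\,\nu(ds)=2aL\,t^{-2a}\int_0^t(\sigma_+(s)+1_{s<1})\,s^{2a-1}ds\le LAt^{-2a}.$$

By Lemma 2, $Q[u]\ge LfI(t)$ for $t\ge1$. By Eqs. (5) and (6), $Q[G]\le CI(t)$ for $t\le t_0$. Choose the constant $L>1$ with $Lf>C$.

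Then $u>G$ on $[0,1]$, and by Lemma 1(a) the function $\int_0^t(u-G)$ has no first zero in $(1,t_0]$. Thus $tG(t)\le\int_0^tG\le\int_0^tu$ for $t\le t_0$, and

$$G_+(t)\le C\sqrt A\,t^{-a}.\tag{12}$$

*Upper bound on $t_0$.* For $4\le t\le t_0$, Eqs. (5) and (12) give $R\ge-\lambda\int_0^tG^2\ge-CAt^{1-2a}$. Equation (7) then gives $t^{2a}\sigma_-(t/2)\le CA$. For $t\ge2t_\times$ we have $\sigma_-(t/2)\ge At_\times^{-2a}$, so $t_0\le Ct_\times$.

*Lower bound on $t_0$.* The factors $G(s)$ and $(G+G^2)(2t_0-s)$ have opposite signs for every $s$. Equations (5) and (6) at $t=2t_0$ therefore give

$$\int_0^{t_0}G^2\le Ct_0\,\sigma_-(2t_0).\tag{13}$$

In particular $\sigma_+$ vanishes beyond $2t_0$. We claim that

$$A\le Ct_0^{2a}\sigma_-(2t_0).\tag{14}$$

Because $G\ge e^{-t}-\frac12$, both $t_0$ and the left side of Eq. (13) are at least $c$. If $t_0\le4$, then $A\le C$, and Eq. (14) follows.

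Suppose $t_0>4$, and let $N=N_{-a}$ with $u=G$. For $t\le t_0$ the function $G^2$ is nonincreasing, so $N\asymp t^{2a-1}\int_0^tG^2$. The Chebyshev and Cauchy–Schwarz inequalities give

$$G^2*G\le t^{-1}\int_0^tG^2\int_0^tG\le Ct^{1-3a}N^{3/2}.$$

Put $M(t)=1+\int_4^tI(s)s^{2a-2}ds$. Lemma 3 and Eq. (7) now yield

$$\dot N\ge c\dot M-Ct^{2a-1}\sigma_-(t)-Ct^{-1-a}N^{3/2}\qquad(4\le t\le t_0).$$

Since $M\le Ct^{2a}$, an integration by parts shows that $\int_4^ts^{-1-a}M^{3/2}ds\le CM(t)$.

We have $N(4)\ge c$. Take a small constant $\eta$, and let $t_1$ be the last time in $[4,t_0]$ at which $N\ge\eta M$. Integration from $t_1$ to $t_0$ gives

$$N(t_0)\ge(\eta-C\eta^{3/2})M(t_0)-Ct_0^{2a}\sigma_-(t_0).$$

By Eq. (13), $N(t_0)\le Ct_0^{2a}\sigma_-(2t_0)$. Hence $M(t_0)$ obeys a bound of the same form. Finally, $\sigma_+$ is nonincreasing and $\sigma_+(s)\le I(s)/s$, so

$$A\le1+2\int_0^{t_0}\sigma_+s^{2a-1}ds\le CM(t_0).$$

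This proves Eq. (14). It implies that $t^{2a}\sigma_-(t)\ge A$ when $t$ is a large fixed multiple of $t_0$. Thus $t_\times\le Ct_0$, and (i) is proved.

### C. Escape from the plateau

In terms of $G_+$ and $U$, Eq. (5) reads

$$P[U]=R+X+\lambda\int_0^tG_+^2-G_+*(G_++G_+^2),\tag{15}$$

where $X=G_+*(U-U^2)+U*(G_++G_+^2)$. This cross term obeys $0\le X\le3U(t)\int_0^\infty G_+$.

*Upper bound on $U$.* The last convolution in Eq. (15) is at most $2\int_0^{t_0}G^2$. Equations (6) and (13) therefore give $Q[U]\ge P[U]\ge-Ct\sigma_-(2t)$ for $t\ge t_0$.

Apply Lemma 3 with $p=b$ and $u=U$. It gives $\dot N_b\le Ct^{-2b-1}\sigma_-(2t)$, with $N_b(t_0)=0$. The interval $[t,2t]$ alone shows that $N_b(3t)\ge c\,t^{-2b}U^2(t)$. Hence, for $t\ge t_0$,

$$U^2(t)\le Ct^{2b}\int_{2t_0}^{6t}\sigma_-(s)s^{-2b-1}ds .$$

By (i), the part of this integral below $t_\times$ is at most $C$ times the integral over $[t_\times,2t_\times]$. Using Eq. (11), we obtain

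$$U^2\le C(t/\tau_*)^{2b}\ \text{ for all }t,\qquad U^2\le CY(t)\ \text{ for }t\ge4t_\times.\tag{16}$$

*Lower bound on $U$.* Let $t_2\ge\max(4t_\times,2t_0)$ be a sufficiently large fixed multiple of $t_\times$. By Eq. (12) and (i), $\int G_+\le Ct_\times\sqrt{\sigma_-(t_\times)}$. Moreover,

$$I(t)+\int_0^tG_+^2\le Ct\,\sigma_-(t_\times)(t_\times/t)^{2a}.$$

For $t\ge t_2$ this is absorbed by the negative term in Eq. (7). So whenever $t\ge t_2$ and $U(t)\le f/2$,

$$P[U]\le-c_1t\,\sigma_-(t/2)+C_1t_\times U(t)\sqrt{\sigma_-(t/2)}.\tag{17}$$

Define $\nu$ on $[t_2,\infty)$ by $\nu([t_2,t])=\sigma_-(t/2)$, and put $u^2=\eta\int v_s^2\,\nu(ds)$. For $t\ge t_2$, Lemma 2 and $b\le1$ give

$$Q[u]\ge-2\eta\,t\,\sigma_-(t/2),\qquad u\le\sqrt\eta\,(t/t_\times)\sqrt{\sigma_-(t/2)}.\tag{18}$$

To control the cubic term, note that $y=u/t^b$ is nondecreasing. The inequality $y(s)^2y(t-s)\le\frac23y(s)^3+\frac13y(t-s)^3$ gives

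$$u^2*u\le\int_0^ty(s)^3\Big[\tfrac23\big(\tfrac{t-s}s\big)^b+\tfrac13\big(\tfrac{t-s}s\big)^{2b}\Big]s^{3b}ds .$$

The bracket decreases in $s$. Chebyshev's inequality for the measure $s^{3b}ds$ therefore yields

$$u^2*u\le\lambda'\int_0^tu^3,\qquad\lambda'=\frac{\Gamma(1+b)\Gamma(1+2b)}{\Gamma(1+3b)}<\lambda .$$

The last inequality is the strict log-convexity of $\Gamma$.

Now set $L=1/(\lambda-\lambda')$, $\delta=\min\{f/2,1/(2L^2)\}$ and $V=u-Lu^2$. While $u\le\delta$, the function $V$ is nondecreasing, $u/2\le V\le u$, and

$$P[V]\ge Q[u]+[2L(\lambda-\lambda')-\lambda'-L^2\delta]\int_0^tu^3\ge Q[u].\tag{19}$$

Choose $\eta\le\delta^2/8$ with $2\eta+C_1\sqrt\eta<c_1$. Let $t_3>t_2$ be the time at which $u=\delta$.

The function $Z=\int_0^t(U-V)$ is positive on $(t_0,t_2]$. Suppose it had a first zero $t$ in $(t_2,t_3]$. Then $U(t)\le V(t)\le u(t)\le\delta$, and Eqs. (17)–(19) give $P[U](t)<P[V](t)$. This contradicts Lemma 1(b). Therefore

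$$U(t)\ge t^{-1}\int_0^tV\ge\tfrac14u(t/2)\qquad(t\le t_3).\tag{20}$$

An integration by parts gives, for $t\ge t_2$,

$$u^2/\eta=\sigma_-(t/2)+2b\,(t/2)^{2b}\int_{t_2/2}^{t/2}\sigma_-(s)s^{-2b-1}ds .$$

The part of $Y(t/2)$ missing here comes from $[t_\times,t_2/2]$. It is at most $C$ times the contribution to $u^2$ of the atom of $\nu$ at $t_2$. Thus $u^2(t)\ge cY(t/2)$, and Eqs. (11) and (20) give $U^2\ge cY$ for $Ct_\times\le t\le t_3$.

Since $\nu$ has mass at most 1, we also have $\delta^2=u^2(t_3)\le4u^2(t_3/2)+4\eta$. So $u(t_3/2)\ge c$, and $U\ge c$ for $t\ge t_3$.

With Eq. (16), this proves (ii) for $\psi$. The claim for $\phi$ follows from $f-\phi/h_c=U+\sigma_-\psi$ and Eq. (11).

### D. The long time tail

Let $\mu=-\dot\psi\ge0$. Equation (2) says $\psi=\mu+m*\mu$, which can be written

$$\psi-(1-\psi)m=\mu+D,\qquad D(t)=\iint_{\max(s,r)\le t<s+r}\mu(s)\,ds\,|dm(r)| .$$

Each pair $(s,r)$ contributes over a range of $\ln t$ of length at most $\ln2$. Hence

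$$\int_1^\infty\big|\psi-(1-\psi)m\big|\,\frac{dt}t\le1+m(0)\ln2.\tag{21}$$

By (ii) and Eq. (10), there is a time $t_4=C\tau_*$ beyond which $g\le1$ and $\psi\le f-c$. There

$$\psi-(1-\psi)m\ge\psi-(1-\psi)F(\psi)=\psi(f-\psi)^2/\lambda^2\ge c\psi .$$

Equation (21) then gives $\psi(t)\ln(t/t_4)\le C$. So beyond some time $t_5=C\tau_*$ we have $\psi\le f^2/2$. It follows that $m\le\theta\psi$ there, with $\theta=1-f^2/(2\lambda^2)<1$.

Take $\kappa\le1/t_5$ and put $\xi(t)=t_5^{-1}\int_0^te^{\kappa s}\psi\,ds$. Multiply $\psi=\mu+m*\mu$ by $e^{\kappa s}$ and integrate. Since $\int_0^te^{\kappa s}\mu\,ds\le1+\kappa t_5\xi$, we find

$$\xi\le(C_2+\theta\xi)(1+\kappa t_5\,\xi).$$

If $\kappa t_5$ is a small enough constant, this inequality fails at $\xi=2C_2/(1-\theta)$. The function $\xi$ is continuous and starts at 0, so it never reaches that value. Monotonicity of $\psi$ then gives $\psi(t)(e^{\kappa t}-1)\le C$, which is the upper bound in (iii).

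For the lower bound, Eq. (16) gives $\psi(c\tau_*)\ge f/2$. Let $t_6$ be the first time $t\ge1$ at which $g\le\frac12$. Then $h(t_6)\ge1/(2\Lambda)$. Equations (8) and (9) give in turn $A\le Ct_6^{2a}$, $t_\times\le Ct_6$ and $\tau_*\le Ct_6$. If there is no such time, $h\ge1/(2\Lambda)$ always.

In both cases $\phi(c\tau_*)\ge c$. A completely monotone function is log-convex, and $\phi(0)=1$, so $\phi\ge ce^{-Ct/\tau_*}$ at all times. This completes the proof of Theorem 1. ∎

## IV. Interplay between the barrier distribution and MCT dynamics: Stretching and explicit cases

The next result gives the exact shape of the final decay whenever $h$ is flat on the time scale $\tau_*$.

**Theorem 2.** *Fix $\lambda$ and $\Lambda$. Consider a sequence of temperatures and barrier distributions along which $\sigma(\tau_*t)\to0$ for every $t>0$. With $\tau_\psi=\int_0^\infty\psi\,dt$,*

$$\phi(\tau_\psi t)/h_c\to\Phi_\lambda(t)\qquad(t>0),$$

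*where $\Phi_\lambda$ depends only on $\lambda$. It is the $\alpha$ master function of ideal MCT, and $\Phi_{1/2}(t)=\frac12e^{-t/2}$.*

*Proof.* We have $A\tau_*^{-2a}\le\sigma_-(t_\times)\le\sigma_-(\tau_*)\to0$. So $\tau_*\to\infty$, and $G_+(\tau_*t)\to0$ by Eq. (12).

By monotonicity and convexity, every subsequence has a further one along which $G(\tau_*t)\to-W(t)$, with $W$ continuous and nondecreasing. Theorem 1 and Eq. (16) give $0\le W\le\min(f,Ct^b)$ and $f-W\le Ce^{-ct}$. Dividing Eq. (5) by $\tau_*$ and passing to the limit gives $P[W]=0$. We show that such a $W$ is unique up to the unit of time.

Apply Lemma 3 with $p=b$ and $u=W$. The function $N_b$ is bounded, and $\dot N_b=-t^{-2b-2}(W^2*W+\Delta)\le0$. Hence $N_b(0^+)$ exists and is positive, and $t^{-2b-2}\Delta$ is integrable at 0.

By Fatou's lemma, any limit point of the monotone functions $W(rt)/r^b$ as $r\to0$ has $\Delta=0$ almost everywhere. It therefore equals $y_0t^b$, where $y_0^2\int_0^1k_b(z)\,dz/z=N_b(0^+)$. This fixes $y_0>0$, so $W\sim y_0t^b$ as $t\to0$.

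Let $W_1,W_2$ be two solutions, rescaled to have the same $y_0$. For $r>1$, the function $Z=\int_0^t[W_1(rs)-W_2(s)]\,ds$ is positive at small $t$. The strict form of Lemma 1(b) excludes a first zero, because $P$ vanishes on both functions. Letting $r\downarrow1$ and exchanging the indices gives $W_1=W_2$.

The condition $\int\Phi_\lambda=1$ fixes the time scale of $\Phi_\lambda=f-W$, and (iii) justifies passing to the limit in this integral. Also $g(\tau_\psi t)\to1$. Ideal MCT is the particular sequence $h\equiv1$, $h_c\downarrow1$. The form of $\Phi_{1/2}$ is checked by substitution. ∎

### A. Case 1: Any distribution at and above $T_c$

Here $A=1$. Suppose $\lambda<\pi/4$, which means $b>\frac12$. By concavity, $\sigma_-(t)/\sigma_-(t_\times)$ lies between $1$ and $t/t_\times$ for $t\ge t_\times$. Equation (9) then gives

$$\tau_\alpha\asymp t_\times^{\,1+a/b},\qquad t_\times^{2a}\,[1-h(t_\times)/h_c]=1.\tag{22}$$

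Only the value of $h$ at one early time matters, and that value is set by the low barriers.

In addition, $|\sigma(\tau_*t)|\le t_\times^{-2a}\max(1,Ct\,t_\times^{a/b})$, which tends to 0 as $t_\times\to\infty$. By Theorem 2, slow hopping at $T_c$ leaves the MCT shape unchanged, whatever the distribution. All three values of $\lambda$ used at $T_c$ in Ref. [2] are below $\pi/4$. This accounts for the finding there that the total stretching exponent at $T_c$ stays close to the MCT value.

### B. Case 2: Stretched exponential hopping around $T_c$

Take $h=\exp[-(Kt)^\beta]$ with $0<\beta\le1$ and $K\le\frac12$. A single barrier corresponds to $\beta=1$. Constants may now also depend on $\beta$. Put $\varepsilon=\sigma(0)$, assume $|\varepsilon|\le\frac12$, and define

$$\varepsilon_K=K^{2a\beta/(2a+\beta)},\qquad\bar\varepsilon=\max(|\varepsilon|,\varepsilon_K).$$

For $\varepsilon\le\varepsilon_K$, Eq. (8) gives $A\asymp1$ and $t_\times\asymp\bar\varepsilon^{-1/2a}$. For $\varepsilon\ge\varepsilon_K$ it gives $t_\times\asymp\varepsilon^{1/\beta}/K$ and $A\asymp\varepsilon t_\times^{2a}$. In both cases $\sigma_-\asymp\min\{1,\bar\varepsilon+(Kt)^\beta\}$ for $t\ge2t_\times$. Hence

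$$\tau_\alpha^{-2b}\asymp\bar\varepsilon\,t_\times^{-2b}+K^{2b}\int_{Kt_\times}^\infty\min(1,x^\beta)\,x^{-2b-1}dx .$$

For $\beta<2b$ the first term controls the sum, and

$$\tau_\alpha\asymp\begin{cases}|\varepsilon|^{-1/2a-1/2b},&\varepsilon\le-\varepsilon_K,\\ K^{-\beta(a+b)/[b(2a+\beta)]},&|\varepsilon|\le\varepsilon_K,\\ K^{-1}\varepsilon^{1/\beta-1/2b},&\varepsilon\ge\varepsilon_K.\end{cases}\tag{23}$$

At $T_c$, the remaining cases are $\tau_\alpha\asymp K^{-1}[\ln(1/K)]^{-1/2b}$ for $\beta=2b$ and $\tau_\alpha\asymp K^{-1}$ for $\beta>2b$. By part (ii), the decay from the plateau at $T_c$ follows $t^b$ for $\beta<2b$ and $t^{\beta/2}$ for $\beta>2b$.

The analytical case of Ref. [2] is $\lambda=\frac12$, $\beta=1$, with $b=1$ and $a\approx0.395$. At $T_c$ the slowest rate of $\psi$ is then

$$K_{MCT}\asymp K_{hop}^{(1+a)/(1+2a)}\approx K_{hop}^{0.78}.$$

The square-root law therefore fails as $K_{hop}\to0$. The exponential ansatz behind it omits the critical decay, which determines $t_\times$. Below $T_c$, Eq. (23) gives $K_{MCT}\asymp K_{hop}/\sqrt\varepsilon$, and this confirms the order of the result of Ref. [2].

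The first line of Eq. (23) is the familiar MCT law [9]. For $\beta=1$, the other exponents are those expected from the scaling theory of extended MCT [5,6]. We claim no novelty for these particular values.

### C. Case 3: Gaussian barriers below $T_c$

Fix $h_c<1$, on which constants may now depend. Write $K_{hop}=e^{-B}$, where the reduced barrier $B$ is Gaussian with mean $B_0$ and large standard deviation $\Sigma$. Let $q(x)$ be the probability that a standard normal variable exceeds $x$, and define $z$ by

$$q(z)=h_c .$$

Assume that $B_0+z\Sigma\ge(\ln\Sigma)/2a$.

If $E$ is an independent unit exponential variable, then $h(t)=\Pr(B+\ln E>\ln t)$. Hence $h(e^{B_0+x\Sigma})=q(x)+O(1/\Sigma)$. The density of $B+\ln E$ is at most $1/\Sigma$, and it is at least $c/\Sigma$ within a bounded distance of $B_0+z\Sigma$.

It follows that $\sigma$ changes sign at a time $t_c$ with $\ln t_c=B_0+z\Sigma+O(1)$. Moreover $|\sigma(t)|\le C|\ln(t/t_c)|/\Sigma$ at all times, and $\sigma_-(t)\ge c/\Sigma$ for $t\ge et_c$. Equations (8) and (9) give $A\le Ct_c^{2a}/\Sigma$, then $t_\times\asymp t_c$, and then $\tau_*^{-2b}\asymp t_c^{-2b}/\Sigma$. Thus

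$$\ln\tau_\alpha=B_0+z\Sigma+\frac1{2b}\ln\Sigma+O(1).\tag{24}$$

Hopping alone would give $\ln\int_0^\infty h\,dt=B_0+\Sigma^2/2$. The coupling replaces the term quadratic in the width by a linear one, which is negative when $h_c>\frac12$.

The whole dynamic distribution can also be found. Let $\Sigma\to\infty$ with $B_0/\Sigma\to r$, where $-z<r\le\infty$. For $x>-r$,

$$\phi(e^{B_0+x\Sigma})\to\begin{cases}q(x)\,\tilde f(q(x)),&x<z,\\0,&x>z,\end{cases}\tag{25}$$

where $\tilde f(q)$ is the larger root of $(1-\tilde f)(\lambda_1q+\lambda_2q^2\tilde f)=1$.

The second line follows from (iii) and Eq. (24). For the first line, change variables in Eq. (21) using $dt/t=\Sigma\,dx$. Any limit point of the monotone functions $\psi$ then solves $\psi=(1-\psi)(\lambda_1q+\lambda_2q^2\psi)$ for almost every $x$. By (i), the limit is at least $f$ when $x<z$. For $q>h_c$ the value $f$ lies strictly between the two roots, so the larger root is selected. Monotonicity and the continuity of that root give convergence at every $x<z$.

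The spectrum of $\phi$ defines a dynamic barrier distribution through $\phi=\int\exp(-te^{-B})\,\mathcal P^{dyn}(dB)$. Since $(\ln E)/\Sigma\to0$, Eq. (25) is also the limiting weight of $\mathcal P^{dyn}$ above $B_0+x\Sigma$. That limit has a continuous part below $B_0+z\Sigma$, a delta function of weight $h_c(1-\lambda)$ at that barrier, and no weight above it.

This is the structure postulated by Xia and Wolynes [4]. Here it follows from the equations of motion, and the cutoff lies at the quantile $q(z)=h_c$. It coincides with their choice, the most probable barrier, only when $h_c=\frac12$.

Finally, $\sigma(\tau_*t)=O(\ln\Sigma/\Sigma)$ for fixed $t$, so Theorem 2 applies. On a finer scale the delta function is the MCT master function $\Phi_\lambda$. For $\lambda_1=0$, an infinitely broad static distribution thus produces a purely exponential $\alpha$ step. This agrees in direction with the rise of the total stretching exponent at small hopping exponent found in Ref. [2].

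## V. Concluding Remarks

Equations (8) and (9) give the relaxation time of the unified theory for an arbitrary barrier distribution. The two MCT exponents have separate roles. The exponent $a$ determines when hopping has weakened the coupling enough for the correlator to pass the plateau. The exponent $b$ determines how quickly the correlator leaves the plateau afterwards. Barriers slower than the resulting time are absent from the spectrum. For broad Gaussian distributions the position and weight of the cutoff, and the shape of the final step, are obtained exactly.

The results concern the overdamped schematic equations. Theorem 1 does not determine numerical prefactors, and its constants are not uniform as $\lambda\to1$ or $\Lambda\to\infty$. We have not treated the sector $\lambda_1^2\ge\lambda_2$, where the effective couplings meet the continuous transition line or its endpoint. That sector contains one of the nine coupling pairs in Figs. 2–4 of Ref. [2]. Inertia, wave vector dependence and any feedback of the relaxation on the static barriers remain to be included.
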